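\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{}[section]
\newcommand{\sm}{\setminus}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}
\title{Detecting induced subdivisions in graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aboulker, Bonnet, Picavet and Trotignon conjectured that, for a graph $H$ of maximum degree at most three, one can test for an induced subdivision of $H$ in polynomial time if and only if $H$ is planar. We prove this for input graphs of bounded maximum degree. The problem is polynomial for every planar $H$ and every bound on the degree, and NP-complete for every non-planar $H$, already at maximum degree six. The algorithm comes from an irrelevant vertex theorem for induced paths, which holds in graphs of bounded degree with no induced subdivision of a large wall.
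\end{abstract}

\section{Introduction}

Our graphs are finite and simple, and a graph is \emph{subcubic} if its maximum degree is at most three. An \emph{$H$-subdivision} of $G$ is an induced subgraph of $G$ that is a subdivision of $H$. For fixed $H$, the \emph{induced $H$ subdivision problem} asks whether an $n$-vertex input graph has an $H$-subdivision.

Without the word ``induced'', all these problems are polynomial~\cite{RS13}. With it, the answer depends on $H$: the problem is polynomial for $K_{2,3}$, by the three-in-a-tree algorithm~\cite{CS}, and NP-complete for $K_5$~\cite{LLMT}. When Chudnovsky, Seymour and Trotignon~\cite{CST} found an algorithm for the net, they raised the question of where the border lies. They asked in particular about $K_4$, about two disjoint triangles, and about subcubic graphs in general. The following has been proved since.

\begin{theorem}
The induced $H$ subdivision problem is
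\begin{itemize}
\item polynomial when $H=K_4$ \emph{(Le~\cite{Le})};
\item polynomial when $H$ is a disjoint union of triangles \emph{(Nguyen, Scott and Seymour~\cite{NSS})};
\item NP-complete for a certain non-planar subcubic graph $H$ with $66$ vertices, even for inputs of bounded degree \emph{(Aboulker, Bonnet, Picavet and Trotignon~\cite{ABPT})}.
\end{itemize}
\end{theorem}

The authors of~\cite{ABPT} conjectured that, if P$\ne$NP, the problem for a subcubic graph $H$ is polynomial exactly when $H$ is planar. Our main result is that this is true for inputs of bounded degree.

\begin{theorem}\label{main}
Let $H$ be a subcubic graph.
\begin{itemize}
\item If $H$ is planar, then for every $\Delta$ there is an $O(n^{|V(H)|+c_0})$-time algorithm that, given a graph $G$ of maximum degree at most $\Delta$, finds an $H$-subdivision of $G$ or decides that there is none. Here $c_0$ is an absolute constant.
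\item If $H$ is not planar, then the induced $H$ subdivision problem is NP-complete, even for graphs of maximum degree at most six.
\end{itemize}
\end{theorem}

The substance is in the first statement. Its closest predecessor is Korhonen's theorem~\cite{Kor} that a graph of bounded degree and large treewidth contains a large wall, or the line graph of one, as an induced subgraph. This settles the analogous problem for planar induced \emph{minors}. But if $H$ has a vertex of degree three in no triangle, then no line graph has an $H$-subdivision, and so the graphs to be rejected have unbounded treewidth and may contain arbitrarily large clique minors.

We deduce the algorithm from a result about paths. Two sets of vertices \emph{touch} if they intersect or an edge joins them, and otherwise they are \emph{anticomplete}. An instance of the \emph{induced $k$ paths problem} is a graph $G$ with $2k$ distinct \emph{terminals} $s_1,t_1,\ldots,s_k,t_k$. A \emph{solution} consists of $k$ pairwise anticomplete induced paths, the $i$th joining $s_i$ and $t_i$. For $k=2$ this problem is NP-complete~\cite{Bien}, even in subcubic graphs~\cite{LLMT} and in string graphs of bounded degree~\cite{ABPT}. For fixed $k$ it is polynomial in claw-free graphs~\cite{FKLP} and in graphs of bounded genus~\cite{KK}.

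\begin{theorem}\label{paths}
Let $H$ be planar and subcubic. There is an algorithm that, given an instance of the induced $k$ paths problem with maximum degree at most $\Delta$, outputs an $H$-subdivision, or a solution, or the correct statement that there is no solution. Its running time is $f(H,k,\Delta)\,n^{c_0}$, for some function $f$ and an absolute constant $c_0$.
\end{theorem}

This yields a second classification, in which $H$ is arbitrary.

\begin{theorem}\label{classes}
Suppose that P$\ne$NP. A graph $H$ is planar and subcubic if and only if, for all $k$ and $\Delta$, the induced $k$ paths problem is polynomial in graphs of maximum degree at most $\Delta$ with no $H$-subdivision.
\end{theorem}

The degree bound is used throughout the algorithm, and we leave the planar case of the conjecture open for inputs of unbounded degree. Those may behave differently: Bonnet and Chang~\cite{BC} recently showed that Korhonen's algorithm for stable sets does not extend to them unless P$=$NP.

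\section{Outline of the algorithm}

Until the end of Section~\ref{s:model}, $H$ is a planar subcubic graph with $h$ vertices, $k$ and $\Delta\ge3$ are integers, and $G$ is an instance of the induced $k$ paths problem with maximum degree at most $\Delta$. All constants may depend on $H,k,\Delta$. ``Polynomial time'' means that the exponent is an absolute constant. We identify induced subgraphs with their vertex sets. The set $N[A]$ consists of $A$ and all neighbours of its members, and $N(A)=N[A]\sm A$.

A vertex $v$ is \emph{irrelevant} if it is not a terminal, and $G\sm v$ has a solution whenever $G$ does. A \emph{$t$-model} consists of disjoint connected sets $B_1,\ldots,B_t$ and $P_{ij}=P_{ji}$ ($1\le i<j\le t$), such that $P_{ij}$ touches $B_i$ and $B_j$, and no other two of the sets touch. We shall prove two lemmas.

\begin{theorem}\label{local}
For every $t\ge3$ there exists $w$ such that, if $G$ has treewidth at least $w$, we can find in polynomial time an $H$-subdivision, an irrelevant vertex, or a $t$-model.
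\end{theorem}

\begin{theorem}\label{global}
There exists $t$ such that, given a $t$-model in $G$, we can find in polynomial time an $H$-subdivision or an irrelevant vertex.
\end{theorem}

The plan is that of Robertson and Seymour~\cite{RS13}, where the corresponding cases are a flat wall and a clique minor. Neither of those helps directly, because disjoint paths need not be anticomplete. In each case we search for induced claws that can be joined up to make $H$. When the search fails, the three-in-a-tree theorem shows that a large part of $G$ behaves like a line graph, and there the results of~\cite{RS13} do apply. Sections~\ref{s:tools} and~\ref{s:strips} prepare the tools, Sections~\ref{s:wall} and~\ref{s:model} prove the two lemmas, and Section~\ref{s:hard} treats non-planar $H$.

\subsection*{Proof of \ref{paths}}

Take $t$ from \ref{global} and then $w$ from \ref{local}. If $G$ has treewidth less than $w$, solve the problem by the algorithms of Bodlaender~\cite{Bod} and Courcelle~\cite{Cou}. Otherwise the two lemmas give an $H$-subdivision, and we stop, or an irrelevant vertex, and we delete it and repeat.~$\Box$

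\subsection*{Proof of the first statement of \ref{main}}

Given an $H$-subdivision, let $F$ consist of the $h$ vertices that represent $V(H)$, together with the middle vertex of each edge of $H$ that is subdivided exactly once. For each edge that is subdivided at least twice, the second and penultimate vertices of its path form a pair of terminals. Let $T$ be the set of these terminals. There are $O(n^h)$ candidates for these data, since all the vertices involved are within distance one of the first $h$.

For each candidate, check that $F\cup T$ induces exactly the required edges, except that the two terminals of a pair may be adjacent. Then apply \ref{paths} to $G\sm(N[F]\sm T)$. A solution together with $F$ is an $H$-subdivision, and every $H$-subdivision arises in this way.~$\Box$

\section{Walls and disjoint paths}\label{s:tools}

We use walls as in~\cite{RS13}. A \emph{wall} of height $r$ is a subdivision of the hexagonal grid with $r$ rows of $r$ bricks. It is bounded by a cycle, its \emph{perimeter}, which contains its four \emph{corners}. The rest of the wall is its \emph{interior}, and its \emph{middle} vertices are the vertices of degree three closest to the centre of the grid. For a wall in a graph $J$, the \emph{compass} is the subgraph induced on the perimeter $C$ together with the component of $J\sm V(C)$ that contains the interior. The wall is \emph{flat} if its compass does not contain two disjoint paths joining the two pairs of opposite corners. We write $L(\Gamma)$ for the line graph of $\Gamma$.

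\begin{theorem}\label{kor}
For every planar subcubic graph $\Gamma_0$ there exists $w$ such that, if $G$ has treewidth at least $w$, we can find in polynomial time an $H$-subdivision, or an induced subgraph $L(\Gamma)$ with $\Gamma$ a subdivision of $\Gamma_0$.
\end{theorem}

\begin{proof}
By~\cite{Kor}, if $w$ is large then $G$ has an induced subgraph that is a large wall or the line graph of one. A large wall has an $H$-subdivision, and also has a subgraph that is a subdivision of $\Gamma_0$. To find the outcome, add the vertices of $G$ one at a time until the treewidth reaches $w$, and apply~\cite{Bod,Cou} to this subgraph.
\end{proof}

Let $J_0$ be a graph and $\partial\subseteq V(J_0)$. An edge $e$ of $J_0$ is \emph{dispensable for $\partial$} if the following holds for every graph $\Lambda\supseteq J_0$ in which no edge outside $J_0$ has an end in $V(J_0)\sm\partial$: if $k$ pairs of vertices of $V(\Lambda)\sm V(J_0)$ can be joined by disjoint paths in $\Lambda$, then they can be so joined in $\Lambda\sm e$. We need two theorems of Robertson and Seymour~\cite{RS13,RS22}, in the following form.

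\begin{theorem}\label{rs}
\emph{(a)} For every $b$ there exists $w$ such that, if $|\partial|\le b$ and $J_0$ has treewidth at least $w$, then an edge dispensable for $\partial$ exists and can be found in polynomial time.

\emph{(b)} There exists $r_0$ such that, if $J_0$ contains a flat wall of height at least $r_0$ whose compass is disjoint from $\partial$, then every edge of the wall incident with a middle vertex is dispensable for $\partial$.
\end{theorem}

Indeed, under the hypothesis of (a), their algorithm finds a vertex outside $\partial$ whose deletion does not change which partitions of $\partial$ can be realized by disjoint connected subgraphs. We discard isolated vertices beforehand, and take any edge at this vertex. Statement (b) is their theorem that the middle of a large flat wall with no terminal in its compass can be avoided, applied in $\Lambda$, where the compass is the same as in $J_0$.

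A path \emph{from $A$ to $B$} has its first vertex in $A$ and its last in $B$; there is no condition on its other vertices. The next statement follows from the max-flow min-cut theorem and the augmenting path algorithm.

\begin{theorem}\label{flow}
If for $1\le i\le r$ there are $rm$ disjoint paths from $A_i$ to $B$, then there are $rm$ disjoint paths to $B$, with $m$ of them from each $A_i$. Also, every set of disjoint paths from $A$ to $B$ can be replaced by a largest such set in which all the old first vertices are still first vertices.
\end{theorem}

Menger's theorem has an induced version in graphs of bounded degree~\cite{GKL,HNST}. We need it with several sources. The proof is that of Hendrey, Norin, Steiner and Turcotte~\cite{HNST}, with a flow in place of Menger's theorem. Put $\mu=2^{2\Delta^2}$.

\begin{theorem}\label{menger}
Let $\mathcal P_1,\ldots,\mathcal P_r$ be sets of $\mu m$ paths of $G$ each, all $r\mu m$ paths being disjoint. Within the union of their vertex sets, we can find in polynomial time $rm$ pairwise anticomplete induced paths, each ending at the last vertex of one of the given paths, such that for each $i$ exactly $m$ of them start at first vertices of members of $\mathcal P_i$.
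\end{theorem}

\begin{proof}
Partition $E(G)$ greedily into $2\Delta^2$ induced matchings. A \emph{chord} is an edge that has both ends on the current paths but is not an edge of any of them. Let $M$ be the set of chords in one of the matchings. It suffices to halve each $\mathcal P_i$ so that the chords in $M$ disappear and no new chord appears.

Add $M$ to the union of the paths, and contract $M$. Sending half a unit along each path puts at most one unit through each vertex. By integrality of flows, the contracted graph has disjoint paths from first vertices to last vertices, $|\mathcal P_i|/2$ of them for each $i$. Lift these to paths of $G$ in the natural way. No edge of $M$ is now a chord.

Suppose that an edge $uv$ of an old path has become a chord. If $u$ is not incident with $M$, then the new path through $u$ uses all the old path edges at $u$, because new paths start at old first vertices and end at old last vertices. So $u$, and similarly $v$, is incident with $M$. This is impossible, since $M$ is an induced matching and $uv\notin M$.
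\end{proof}

\section{Strips}\label{s:strips}

An \emph{extended strip decomposition} of $G$, or just a \emph{decomposition}, is a pair $(J,\eta)$. Here $J$ is a graph, and $\eta$ assigns a set $\eta(o)\subseteq V(G)$ to each vertex, edge and triangle $o$ of $J$, and two subsets $\eta(e,u),\eta(e,v)$ of $\eta(e)$ to each edge $e=uv$, such that:
\begin{itemize}
\item the sets $\eta(o)$ are pairwise disjoint and have union $V(G)$;
\item if distinct edges $e,f$ share an end $u$, then all edges between $\eta(e,u)$ and $\eta(f,u)$ are present;
\item every other edge of $G$ lies within some $\eta(o)$, or joins some $\eta(e,u)$ to $\eta(u)$, or joins $\eta(e,u)\cap\eta(e,v)$ to $\eta(o)$ for some triangle $o$ containing $e=uv$.
\end{itemize}
It is a decomposition \emph{of $(G,Z)$} if for each $z\in Z$ some vertex $x_z$ of $J$ has degree one and its edge $e$ satisfies $\eta(e,x_z)=\{z\}$. The three-in-a-tree theorem of Chudnovsky and Seymour~\cite{CS}, as stated in~\cite{Maj}, gives the following.

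\begin{theorem}\label{three}
Given a connected graph $G$ and $Z\subseteq V(G)$ with $|Z|\ge2$, we can find in polynomial time an induced tree containing three members of $Z$, or a decomposition of $(G,Z)$.
\end{theorem}

A \emph{rung} of $e=uv$ is an induced path in $\eta(e)$ whose first vertex is its only vertex in $\eta(e,u)$ and whose last is its only vertex in $\eta(e,v)$; it may be a single vertex. Suppose that $e$ has no rung. Then we may move the components of $\eta(e)$ that meet $\eta(e,u)$ into $\eta(u)$, move the other components into $\eta(v)$, move each $\eta(uvw)$ into $\eta(w)$, and delete $e$. In \ref{three} this never happens to the edge at $x_z$, since $G$ is connected. \emph{We therefore assume that every edge of $J$ has a rung.} It follows that $J$ has maximum degree at most $\Delta+1$. If we choose one rung for each edge of a subgraph of $J$, their union induces the line graph of a subdivision of that subgraph.

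For $e=uv$, let $A_e$ be the union of $\eta(e),\eta(u),\eta(v)$ and all the sets $\eta(uvw)$. Let $Y(e,u)$ be the union of the sets $\eta(f,u)$ with $f\ne e$. The sets $Y(e,u)$ and $Y(e,v)$ are disjoint, each has at most $\Delta$ members, and $N(A_e)$ is contained in their union.

Now let $T\subseteq V(G)$, and let $(J,\eta)$ be a decomposition of an induced subgraph $D$ of $G$. A vertex of $D$ is \emph{exposed} if it is in $T$ or has a neighbour outside $D$. An edge $e$ of $J$ is \emph{clean} if $A_e$ contains no exposed vertex, and \emph{deep} if $e$ and all edges sharing an end with $e$ are clean. A vertex of $J$ is \emph{safe} if all its edges are deep. The next lemma is a local version of the known description of induced paths in a decomposition (see~\cite{CS,CPPT}).

\begin{theorem}\label{rung}
Let $P$ be an induced path of $G$ with both ends in $T$. If $e=uv$ is deep and $P$ meets $\eta(e)$, then $P\cap\eta(e)$ is a rung, and the two vertices of $P$ next to it lie one in $Y(e,u)$ and one in $Y(e,v)$. Consequently $P$ misses $\eta(o)$ whenever $o$ is a non-isolated safe vertex, or a triangle of deep edges.
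\end{theorem}

\begin{proof}
For a clean edge $e=uv$, a \emph{passage} of $e$ is a maximal subpath $R$ of $P$ within $A_e$ that meets $\eta(e)$. It has two neighbours $y,y'$ on $P$, both in $Y(e,u)\cup Y(e,v)$.

\step{1}{Either $R$ is a rung and $y,y'$ lie one in each of $Y(e,u),Y(e,v)$, or $R$ is a single vertex and $y,y'$ lie in the same one of these sets.}
Let $y\in Y(e,u)$, and let $x$ be the vertex of $R\cap\eta(e)$ closest to $y$ along $P$. The vertices between $x$ and $y$, if any, lie in a single set $\eta(u)$ or $\eta(uvw)$, since $y$ has no neighbour in $\eta(v)$. In every case $x\in\eta(e,u)$. As $y$ is adjacent to all of $\eta(e,u)$, it follows that $x$ is an end of $R$ and is its only vertex in $\eta(e,u)$. The same argument applies to $y'$. Finally $R\subseteq \eta(e)$, because an excursion into $A_e\sm\eta(e)$ would need two vertices of $\eta(e,u)$ or two of $\eta(e,v)$. This proves (1).

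\step{2}{At most one passage of a clean edge $e=uv$ has a neighbour on $P$ in $Y(e,u)$.}
Suppose that two do. Each has a vertex in $\eta(e,u)$, so $P$ has only one vertex in $Y(e,u)$, since $P$ contains no cycle. By (1), both passages are rungs. Similarly they have the same neighbour in $Y(e,v)$, and so $P$ contains a cycle after all. This proves (2).

\medskip
Let $e$ be deep, and suppose that some passage $\{x\}$ has both neighbours $y,y'$ in $Y(e,u)$. They are non-adjacent, so they lie in the same set $\eta(f,u)$. They belong to different passages of the clean edge $f$, and both are adjacent to $x\in Y(f,u)$, contrary to (2). Thus all passages of $e$ are of the first kind in (1), and by (2) there is only one. For the last assertion, $P$ could only leave $\eta(o)$ through $\eta(e)$ for some deep edge $e$, and we have just excluded this.
\end{proof}

\begin{theorem}\label{irr}
Let $T$ be the set of terminals. Let $J_0$ be the subgraph of $J$ induced on the safe vertices, and let $\partial$ be the set of safe vertices that have an unsafe neighbour. If $e_0\in E(J_0)$ is dispensable for $\partial$, then every vertex of $\eta(e_0)$ is irrelevant.
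\end{theorem}

\begin{proof}
Let $S$ be the union of the paths of a solution. By \ref{rung}, and since the paths are anticomplete, $S\cap\eta(e)$ is empty or a rung for each deep edge $e$. For $e\in E(J_0)$ let $R_e$ be this rung if it exists, and otherwise any rung of $e$. Let $K$ be the subgraph induced on the union of $S$ and all the $R_e$. We show that $K$ is a line graph.

For each safe vertex $u$, the vertices of $K$ in the sets $\eta(e,u)$ form a clique $C_u$. By the last assertion of \ref{rung}, every edge of $K$ lies in some $C_u$, or is an edge of $S$ or of some $R_e$. Let $\mathcal C$ be the family consisting of the cliques $C_u$ and the edges of $K$ that lie in none of them. Each vertex $x$ of $K$ is in at most two members of $\mathcal C$. This is clear if $x\notin S$. If $x\in S$, then by \ref{rung} each member containing $x$ includes its own edge of $S$ at $x$.

Add singletons to $\mathcal C$ until every vertex is in exactly two members. Let $\Lambda$ have vertex set $\mathcal C$, with each $x\in K$ as an edge joining the two members that contain it. Then $K=L(\Lambda)$. The vertices $C_u$ and the rungs $R_e$ form a subdivision of $J_0$ in $\Lambda$, and the other edges of $\Lambda$ meet it only at vertices $C_u$ with $u\in\partial$. Each terminal is a pendant edge of $\Lambda$, with its leaf outside this subdivision.

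Solutions in $K$ correspond to systems of disjoint paths of $\Lambda$ between these leaves, and $S$ is one of them. Since $e_0$ is dispensable, there is one that avoids $R_{e_0}=K\cap\eta(e_0)$.
\end{proof}

A \emph{legged wall} is a wall of height at least three with four disjoint paths of positive length, its \emph{legs}, attached at the corners, such that no two vertices of degree three are adjacent. Its four pendant edges are its \emph{feet}. A \emph{thread} is a maximal path whose internal vertices have degree two. A wall is a subdivision of a 3-connected graph, with the corners on four different subdivided edges. So by Menger's theorem, each vertex of degree three in a legged wall is joined to three leaves by paths that are otherwise disjoint. In particular, every thread and every three-edge path extends to a path between two leaves.

\begin{theorem}\label{spread}
Let $(J,\eta)$ be a decomposition of $(G,Z)$, and let $W=L(\Gamma)$ be an induced subgraph of $G$, where $\Gamma$ is a legged wall whose set of feet is $Z$. Then $\Gamma$ is a subdivision of a subgraph $\Gamma'$ of $J$, in such a way that each edge $e$ of $\Gamma'$ is replaced by the path whose edge set is $W\cap\eta(e)$, and this set is a rung.
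\end{theorem}

\begin{proof}
Attach a pendant path of length two to $G$ and $W$ at each $z\in Z$, and to $J$ at each $x_z$, giving each new edge of $J$ the corresponding new vertex as its rung. Let $T$ be the set of new leaves of $G$. Now all the old edges of $J$ are deep, and \ref{rung} applies to the induced paths of $W$ between members of $T$; call these \emph{routes}. Every vertex of $W$ is on a route, so $W$ is contained in the union of the sets $\eta(e)$, $e\in E(J)$. Fix an old edge $e=uv$.

\step{1}{No two vertices of a triangle of $W$ lie in $\eta(e)$.}
Let $a_1a_2a_3$ be a triangle with $a_1,a_2\in\eta(e)$. Take paths $L_i$ of $W$ from $a_i$ to $T$ that are anticomplete apart from the edges of the triangle. By \ref{rung} for $L_1\cup L_2$, we may assume that $L_1$ leaves $\eta(e)$ into $Y(e,u)$, and that $L_2$ leaves it from a vertex $x\in\eta(e,v)$ into $Y(e,v)$. By \ref{rung} for $L_1\cup L_3$, some vertex of $L_3$ is in $Y(e,v)$. It is adjacent to $x$, so it is $a_3$. By symmetry $a_3\in Y(e,u)$ as well, which is impossible. This proves (1).

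\medskip
By (1), each component of $W\cap\eta(e)$ lies within one thread, and so within a route. It is therefore a rung, and has a neighbour in $W\cap Y(e,u)$. Suppose that there are two components, with ends $x,x'\in\eta(e,u)$, and let $y\in W\cap Y(e,u)$. The induced path with vertices $x,y,x'$ extends to a route, contrary to \ref{rung}. So $W\cap\eta(e)$ is empty or a rung.

Let $\Gamma'$ be formed by the old edges $e$ for which it is a rung. Then the original graph $W$ is the line graph of the corresponding subdivision of $\Gamma'$, and by Whitney's theorem~\cite{Whi} this subdivision is $\Gamma$.
\end{proof}

By a \emph{claw} we mean an induced subdivision of $K_{1,3}$. Its \emph{arms} are the three paths from its centre to its leaves. Put $\lambda=6(\Delta+1)^3+1$.

\begin{theorem}\label{claw}
Let $K$ be a connected induced subgraph of $G$ containing a claw, and let $Z\subseteq K$. Suppose that for each arm there are $\lambda$ disjoint paths of $K$ from that arm to $Z$. Then \ref{three}, applied to $(K,Z)$, returns a tree.
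\end{theorem}

\begin{proof}
Suppose that it returns $(J,\eta)$, and let the centre of the claw lie in $\eta(o)$. Since $K$ is connected, $o$ is not an isolated vertex. Let $E'$ be the set of edges of $J$ with an end within distance one of a vertex of $o$; thus $|E'|\le3(\Delta+1)^2$. Let $A$ be the union of the sets $A_e$ with $e\in E'$. Then $|N_K(A)|\le2\Delta|E'|$ and $|A\cap Z|\le2|E'|$. So there are fewer than $\lambda$ disjoint paths from $A$ to $Z$, and each arm has a vertex outside $A$.

Let $T$ consist of one such vertex from each arm, and apply \ref{rung} within $K$. All edges with an end in $o$ are deep, so $o$ is an edge $e=uv$. Moreover, of any two arms, one leaves $\eta(e)$ into $Y(e,u)$ and the other into $Y(e,v)$. This is impossible for three arms.
\end{proof}

\section{Searching a wall}\label{s:wall}

In this section we prove \ref{local}. We begin by designing the graph to which \ref{kor} is applied.

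Let $\Sigma$ be a disc with $m$ holes, and mark four points, called \emph{ports}, on each of its $m+1$ boundary circles. A \emph{pattern} is a set of disjoint trees drawn in $\Sigma$, each meeting the boundary precisely in its leaves, which are ports. Two patterns are \emph{equivalent} if their trees have the same sets of leaves. A \emph{board} is a connected subcubic graph drawn in $\Sigma$ that meets the boundary precisely in the ports, has degree one at each port, and includes a pattern from each equivalence class.

Boards exist, because there are finitely many classes. Superimpose one pattern from each class, in general position except for a common initial segment at each port. Then turn the crossings into vertices, add edges to make the graph connected, and replace each vertex of degree more than three by a subcubic tree.

Fix a drawing of $K_t$ in general position in which every edge crosses another edge, and let $\chi$ be its number of crossings. Put
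$$q=\mu\binom t2,\qquad m=(\Delta+2)q+2k+h+\chi+1.$$
Let $\Gamma^0$ be a wall with a pendant edge at each corner. We take it large enough to contain six concentric subwalls of height at least $r_0$, whose perimeters are disjoint from one another and from its own. Obtain $\Gamma^{i+1}$ from a board by placing a copy of $\Gamma^i$ in each hole, and identifying its four leaves, in order, with the ports of that hole. Let $\Gamma_0$ be $\Gamma^{\Delta+2}$ with every edge subdivided once. This graph is planar and subcubic.

\bigskip
\noindent{\bf Proof of \ref{local}.\ \ }
By \ref{kor}, we may assume that we have an induced subgraph $W=L(\Gamma)$ of $G$, where $\Gamma$ is a subdivision of $\Gamma_0$. We regard the boards used in the construction as subsets of $W$. The copies of $\Gamma^i$ in the holes of a board $R$ give subsets of $W$ that we call the \emph{cores} of $R$. Each core $K$ has a set $Z(K)$ of four \emph{feet}, its edges at the ports. Each foot has exactly one neighbour in $R$, and the rest of $K$ has none. The trees of a pattern give pairwise anticomplete connected subsets of $R$, and such a subset touches a foot only if its tree contains the corresponding port.

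Let $G_R$ be obtained from $G$ by deleting $R$ and $N(R)\sm W$. For a core $K$ of $R$, let $D(K)$ be the component of $G_R$ containing $K$. We call $K$ \emph{sealed} if $D(K)\cap W=K$.

\step{1}{We may assume that, for each board $R$, at most $(\Delta+2)q$ of its cores are not sealed.}
Mark one foot of each core of $R$. Let $A$ be the set of marked vertices that share their component of $G_R$ with another marked vertex. The part of $W$ outside $R$ and its cores is connected or empty. So at most one core that is not sealed has its marked vertex outside $A$, and it is enough to find a $t$-model when $|A|\ge(\Delta+2)q$.

Take a rooted spanning tree of each component that meets $A$. Repeatedly choose a lowest vertex with at least two members of $A$ at or below it, join two of these by a path of the tree, and delete the vertex and its descendants. Each step uses up at most $\Delta+1$ members of $A$, and at most one is left over in each component. This gives at least $q$ disjoint paths, each joining two members of $A$. By \ref{menger} we obtain $\binom t2$ pairwise anticomplete such paths in $G_R$; name them $P_{ij}$. (A similar argument is used in~\cite{Hick}.)

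The ends of these paths belong to different holes. Hence there is a pattern of $t$ trees in which the $i$th tree contains the port of one end of $P_{ij}$ for each $j\ne i$. These trees are the sets $B_i$ of a $t$-model. This proves (1).

\medskip
Let $R_0$ be the outermost board. For its sealed cores $K$, the sets $D(K)$ are pairwise anticomplete, and each has neighbours in $R_0$ only at its four feet. Apply \ref{three} to $(D(K),Z(K))$ for each such $K$. If the result is a decomposition $(J,\eta)$, call $K$ \emph{crossed} if $J$ has two disjoint paths, one joining $x_{z_1},x_{z_3}$ and the other joining $x_{z_2},x_{z_4}$, where $z_1,\ldots,z_4$ are the feet in cyclic order. This can be tested in polynomial time~\cite{RS13}.

\step{2}{We may assume that $R_0$ has a sealed core $K_0$ such that $D(K_0)$ contains no terminal, $(D(K_0),Z(K_0))$ has a decomposition $(J,\eta)$, and $K_0$ is not crossed.}
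Suppose first that $h$ sealed cores return trees. Draw $H$ without crossings, with its vertices in the corresponding holes. We can arrange that the edges form a pattern, in which each vertex $v$ uses $\deg(v)$ of the ports whose feet are in its tree. Shrink each tree to a minimal non-null subtree containing the feet that are used. These subtrees and the paths of the pattern induce a subdivision of $H$.

Suppose next that $\chi$ sealed cores are crossed. In each of them, rungs give two anticomplete paths that join opposite feet. Place the crossings of our drawing of $K_t$ in these holes. What remains of the drawing is a pattern, in which $t$ trees contain the vertices of $K_t$; let these give $B_1,\ldots,B_t$. Let $P_{ij}$ be the union of the other paths of the pattern, and the paths in cores, that lie along the edge $ij$. This is a $t$-model.

In both cases we are done. Since at most $2k$ of the sets $D(K)$ contain terminals, (1) and the choice of $m$ now prove (2).

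\medskip
For $j=1,\ldots,\Delta+1$, let $R_j$ be the outermost board of $K_{j-1}$, and let $K_j$ be a sealed core of $R_j$. Write $D_j=D(K_j)$. The last core $K_{\Delta+1}$ comes from a copy of $\Gamma^0$.

\step{3}{$N[D_{\Delta+1}]\subseteq D_0$.}
For $0\le j\le\Delta$, the set $R_j$ lies in $G_{R_{j+1}}$ and is disjoint from the component $D_{j+1}$, so it is anticomplete to $D_{j+1}$. Therefore $D_{j+1}$ lies in $G_{R_j}$, and $D_{j+1}\subseteq D_j$. Suppose that $y\notin D_0$ has a neighbour in $D_{\Delta+1}$. For each $j$, the vertex $y$ is outside $D_j$ and has a neighbour in it, so $y\in N[R_j]$. Thus $N[y]$ meets the $\Delta+2$ disjoint sets $R_0,\ldots,R_{\Delta+1}$, which is impossible. This proves (3).

\medskip
Using patterns in $R_{\Delta+1},\ldots,R_1$, prolong the four legs of the innermost wall to $Z(K_0)$, preserving their cyclic order. Apply \ref{spread} in $D_0$ to the resulting legged wall, obtaining $\Gamma'\subseteq J$. Let $\Omega_0\supseteq\cdots\supseteq\Omega_5$ be the six concentric subwalls of $\Gamma'$, with perimeters $C_0,\ldots,C_5$. They are indeed walls, since all their grid vertices have degree three in $\Gamma'$. For each $i$, there are four disjoint paths of $\Gamma'$ from the corners of $\Omega_i$ to the leaves $x_z$, in the same cyclic order and otherwise disjoint from $\Omega_i$. Call them the legs of $\Omega_i$. Let $X_i$ be the vertex set of the component of $J\sm V(C_i)$ containing the interior of $\Omega_i$.

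\step{4}{$X_i$ meets no leg of $\Omega_i$, and $\Omega_i$ is flat in $J$. Also $N_J[X_i]\subseteq X_i\cup V(C_i)\subseteq X_{i-1}$ for $i\ge1$.}
Let the corners be $a,b,c,d$ in order. Suppose that a path in $X_i$ joins the interior to the leg at $a$, and meets no other leg. One path can run along the leg at $b$, along $C_i$ through $a$, and along the leg at $d$. A disjoint path can join the leaves of the other two legs, using the supposed path, the interior, and the rest of $C_i$. So $K_0$ is crossed, a contradiction. It follows that the compass meets the legs only in the corners. Hence two crossing paths in the compass would also make $K_0$ crossed, and $\Omega_i$ is flat.

Finally, $C_{i-1}$ is disjoint from $C_i$ and meets the legs of $\Omega_i$, so it misses $X_i$. The connected set $X_i\cup V(C_i)$ therefore lies in $X_{i-1}$. This proves (4).

\medskip
We now use the terminology of Section~\ref{s:strips}, with $D=D_0$ and with $T$ the set of terminals.

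\step{5}{Every edge $e=uv$ of $J$ with $u,v\in X_1$ is clean.}
Let $\Pi$ be the union of all sets $\eta(f,w)$ with $w\in V(C_0)$. Let $X^+$ be the union of the sets $\eta(o)$ such that $o$ has a vertex in $X_0$. By the definition of a decomposition, no edge of $D_0\sm\Pi$ has exactly one end in $X^+$.

Each vertex of $\Pi$ has a neighbour in one of the rungs $W\cap\eta(f)$ with $f\in E(C_0)$. The board $R_{\Delta+1}$ is anticomplete to these rungs, and so it is a connected subset of $D_0\sm\Pi$. It meets the rungs of the legs of $\Gamma'$, and these are outside $X^+$ by (4). Consequently $R_{\Delta+1}$ is anticomplete to $X^+\sm\Pi$.

Let $x\in A_e$. Follow a path of $D_0$ from $x$ until it first leaves $A_e$; its last vertex is in $Y(e,u)\cup Y(e,v)$. Add a rung for each edge of $J[X_0]$, using those in $W$ for the edges of $\Gamma'$. The result is a connected set that contains $x$ and meets $K_{\Delta+1}$. It lies in $X^+\sm\Pi$, because $N_J[X_1]\subseteq X_0$. So it is anticomplete to $R_{\Delta+1}$, and therefore lies in $D_{\Delta+1}$. By (2) and (3), $x$ is not exposed. This proves (5).

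\medskip
By (4) and (5), the vertices of $X_3$ are safe. So in the notation of \ref{irr}, $X_4\subseteq V(J_0)\sm\partial$. The wall $\Omega_5$ is flat and its compass lies in $X_4$. Now \ref{rs}(b) gives a dispensable edge, and \ref{irr} gives an irrelevant vertex. This proves \ref{local}.~$\Box$

\section{Using a model}\label{s:model}

In this section we prove \ref{global}. Fix a $t$-model. We may assume that each $P_{ij}$ is an induced path, in which only one end has a neighbour in $B_i$ and only the other end has a neighbour in $B_j$ (the ends may coincide). Choose $b_i\in B_i$. The \emph{star} $S_i$ is the union of $B_i$ and all the $P_{ij}$. The stars are connected, every two of them intersect, and no vertex is in three of them.

For $Y\subseteq V(G)$, let $\beta(Y)$ be the component of $G\sm Y$ that contains the stars missing $Y$, or the empty set if no star misses $Y$. Let $\kappa(A)$ be the least size of a set $Y$ with $A\cap\beta(Y)=\emptyset$. Then $\kappa$ is monotone and subadditive, and is at most one on single vertices. We use three more facts.
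\begin{itemize}
\item[(K1)] $\kappa(N[A])\le(\Delta+1)\kappa(A)$, since if $\beta(Y)$ misses $A$ then $\beta(N[Y])$ misses $N[A]$.
\item[(K2)] If $A$ meets $\ell$ of the sets $B_i$, then $\kappa(A)\ge\ell/2$.
\item[(K3)] Let $\mathcal B$ consist of more than $2|Y|$ of the vertices $b_i$. If $Y$ meets all paths from $A$ to $\mathcal B$, then $\beta(Y)$ misses $A$, since $\beta(Y)$ contains a member of $\mathcal B$.
\end{itemize}
By (K3), for $p<t/4$ we can test whether $\kappa(A)\le p$, and find a witness, by computing minimum cuts between $A$ and sets of $2p+1$ of the vertices $b_i$.

The model will be used for joining things up, in the following way. Let $I$ be a set of indices, and let $Q\subseteq V(G)$ be disjoint from $B_i$ and anticomplete to $P_{ij}$ for all $i,j\in I$. Suppose that for each $i\in I$ at most one vertex $q_i$ of $Q$ has a neighbour in $B_i$, and that these vertices, the \emph{pegs}, are distinct. Two non-adjacent pegs $q_i,q_j$ can be joined by an induced path with interior in $B_i\cup P_{ij}\cup B_j$. If we do this for disjoint pairs of pegs, no further edges arise. Hence:

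\begin{theorem}\label{join}
If such a set $Q$ includes $h$ pairwise anticomplete induced trees, each containing three pegs, then we can find an $H$-subdivision in polynomial time.
\end{theorem}

\begin{proof}
Assign a tree to each vertex $v$ of $H$, and choose $\deg(v)$ of its pegs. Shrink the tree to a minimal non-null subtree containing them, and join the chosen pegs as the edges of $H$ prescribe.
\end{proof}

We first find one claw whose arms are all well connected to the model. The device of deleting the neighbours of some paths before applying \ref{three}, so that any tree found has long branches, comes from work on graphs with no long claw~\cite{CPPT,Maj}.

\begin{theorem}\label{one}
Let $c\ge2$ and $x\ge0$, and let $t$ be sufficiently large. Given $X\subseteq V(G)$ with $|X|\le x$, we can find in polynomial time an $H$-subdivision, an irrelevant vertex, or a claw in $\beta(X)$ whose three arms $L$ all satisfy $\kappa(L)=c$.
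\end{theorem}

\begin{proof}
Choose $r$ large in terms of $c$ and $x$, and let $t$ be large in terms of $r$.

\step{1}{We may assume that $\beta(X)$ has an induced subgraph $L(\Gamma)$, where $\Gamma$ is a legged wall of height $r$, each thread meets a set $B_i$ that no other thread meets, and each leg meets $2c$ of the sets $B_i$.}
We use only indices whose stars miss $X$. Form many disjoint quadruples $(i,j_1,j_2,j_3)$, and let $I$ consist of the indices that are not the first term of a quadruple. The set $B_i\cup P_{ij_1}\cup P_{ij_2}\cup P_{ij_3}$ is connected and contains three pegs. As is well known, a minimal connected induced subgraph containing three given vertices is a tree, or consists of a triangle and three paths, possibly of length zero, from the triangle to those vertices.

If $h$ quadruples give trees, apply \ref{join}. Otherwise many give triangles. Use these as the vertices of degree three of $\Gamma$, and join their pegs to make the threads. Each leg is an induced path from a peg through a chain $B_j,P_{jj'},B_{j'},\ldots$, in which the indices after $j$ are otherwise unused. This proves (1).

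\medskip
Let $Z$ be the set of the four edges of the legs that are incident with the corners. Let $W$ consist of $Z$ and the edges of the wall. For $z\in Z$, let $Q_z$ be the shortest initial segment of its leg, as a path of $G$ starting at $z$, with $\kappa(Q_z)=c$. It exists by (K2), and it has at least two vertices. Delete from $\beta(X)$ all vertices outside $Z$ that lie in some $N[Q_z\sm z]$, and let $G'$ be the component containing $W$ of what remains. Apply \ref{three} to $(G',Z)$.

If we obtain a tree, shrink it to a minimal subtree containing three members of $Z$, and add their three paths $Q_z$. This is a claw in $\beta(X)$, and each arm includes one of the paths $Q_z$. Shortening the arms gives the third outcome.

Suppose that we obtain a decomposition $(J,\eta)$. By \ref{spread}, $W$ is the union of rungs of the edges of a subgraph $\Gamma'$ of $J$, of which the legged wall with feet $Z$ is a subdivision. By (K1) there is a set $Y$ with $|Y|\le4(\Delta+1)c$ such that $\beta(Y)$ misses all the sets $N[Q_z]$. Put $D=\beta(X\cup Y)$. The wall has a subwall that is disjoint from the perimeter, has no edge in $Y$, and has height tending to infinity with $r$. By (1) this subwall meets a star that misses $X\cup Y$, so its edges lie in $D$. In particular the connected set $D$ meets $W$, and hence $D\subseteq G'$.

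Restrict the decomposition to $D$, and remove the edges of $J$ that no longer have rungs. The part of $\Gamma'$ corresponding to the subwall survives, so the treewidth of the new graph $J$ tends to infinity with $r$. At most $2k+\Delta|X\cup Y|$ vertices of $D$ are exposed, and each lies in at most $\Delta+1$ of the sets $A_e$. Since $J$ has maximum degree at most $\Delta+1$, the number of unsafe vertices and the size of $\partial$ are bounded independently of $r$. For large $r$, therefore, \ref{rs}(a) applies to $J_0$, and \ref{irr} gives an irrelevant vertex.
\end{proof}

The next lemma lets us choose several such claws so that none shields another from the model.

\begin{theorem}\label{far}
For every $p$ there exists $p'$, independent of $t$, such that for each $v\in V(G)$ we can find in polynomial time a set $X(v)$ of size at most $p'$ with the following property: every connected set $A$ with $v\in A$ and $\kappa(A)\le p$ is disjoint from $\beta(X(v))$.
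\end{theorem}

\begin{proof}
Add a vertex $\omega$ adjacent to $b_1,\ldots,b_t$, and put $\ell=(\Delta+2)p$. Call $U\subseteq V(G)$ \emph{small} if $v\in U$ and at most $\ell$ edges of the enlarged graph leave $U$. By the theorem on important cuts (\cite{Marx}; see~\cite[Chapter~8]{book}), we can list in polynomial time at most $4^\ell$ small sets such that every connected small set is contained in one of them. Let $X(v)$ be the set of ends in $G$ of the edges leaving the listed sets. If $\beta(X(v))$ is not empty, it is connected and contains some $b_i$, and this $b_i$ lies in no listed set. So $\beta(X(v))$ misses all the listed sets.

Now let $A$ be as stated, and let $\beta(Y)$ miss $A$, where $|Y|\le p$. At most $\Delta p$ edges of $G$ leave $\beta(Y)$, and at most $2p$ of the $b_i$ lie outside it. Hence the component of $G\sm\beta(Y)$ containing $A$ is small, and is contained in a listed set.
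\end{proof}

\noindent{\bf Proof of \ref{global}.\ \ }
Put
$$c_2=9h\mu\lambda,\qquad c_1=\mu c_2,\qquad c=3hc_1,\qquad p=3h(\Delta+1)^2c,$$
and let $t$ be sufficiently large. Start with $X=\emptyset$. For $j=1,\ldots,h$, apply \ref{one}. We may assume that it returns a claw $C_j$ in $\beta(X)$, with centre $v_j$ say; add $X(v_j)$ to $X$ and continue. From now on $X$ is the final set, whose size is at most $hp'$. By \ref{far} we have:

\step{1}{If $A$ is connected, $\kappa(A)\le p$ and $v_j\in A$, then $A$ contains no other centre and misses $\beta(X)$.}
We shall link the $3h$ arms to the model in two stages, on the two sides of a minimum cut. Let $A$ be the union of the sets $N[N[C_j]]$. By (K1) there is a set $Y_0$ with $|Y_0|\le p$ such that $\beta(Y_0)$ misses $A$. Choose a set $I_0$ of $2p+1$ indices whose stars miss $X\cup Y_0$, and let $\mathcal B=\{b_i:i\in I_0\}$.

By (K3) and Menger's theorem, there are $c$ disjoint paths from each arm to $\mathcal B$. By \ref{flow}, there is a largest set $\mathcal P$ of disjoint paths from $A$ to $\mathcal B$ in which $c_1$ paths are assigned to each arm and start in it. Let $Y$ be a smallest set meeting all paths from $A$ to $\mathcal B$. Then $|Y|\le|Y_0|\le p$, and $Y$ consists of one vertex from each member of $\mathcal P$.

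Let $\Theta$ be the set of vertices from which every path to $\mathcal B$ meets $Y$. It includes $A\cup Y$, and it contains all neighbours of $\Theta\sm Y$. A member of $\mathcal P$ lies in $\Theta$ up to and including its vertex in $Y$, and lies outside $\Theta$ afterwards. By (K3), $\Theta$ misses $\beta(Y)$, so $\kappa(\Theta)\le p$. Let $\Theta_j$ be the component of $\Theta$ containing $N[N[C_j]]$, and let $\Theta^*$ be the union of $\Theta_1,\ldots,\Theta_h$; note that $Y\subseteq\Theta^*$.

By (1), the sets $\Theta_j$ are distinct, and they miss the stars $S_i$ with $i\in I_0$. In particular, no member of $\mathcal P$ ends in $Y$. So each vertex of $Y$ has a neighbour outside $\Theta$, and therefore
$$N[C_j]\subseteq\Theta_j\sm Y\qquad(1\le j\le h).$$

Apply \ref{menger} to the initial parts, as far as $Y$, of the paths assigned to arms. Stop each resulting path at its first vertex in $Y$. We obtain pairwise anticomplete \emph{inner paths}, $c_2$ from each arm, and those for $C_j$ lie in $\Theta_j$. Let $Y_L$ be the set of last vertices of the inner paths for the arm $L$, and let $Y'$ be the union of the sets $Y_L$.

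Call a star \emph{free} if it misses $\Theta^*$. For $y\in Y'$, follow the member of $\mathcal P$ through $y$, starting at $y$, until it has touched at least $c_2$ free stars or has ended. Call this path $O_y$. A vertex touches at most $2(\Delta+1)$ stars, and every star that touches $\Theta^*$ meets $N[Y]$. So the number of stars that touch $\Theta^*$ or some $O_y$ is bounded independently of $t$. Choose disjoint sets $I,I^*$, each consisting of $c_2$ indices outside $I_0$ whose stars touch none of these sets, and choose a bijection $i\mapsto i^*$ from $I$ to $I^*$.

For $i\in I$, let $q_i$ be the end of $P_{ii^*}$ that has a neighbour in $B_i$. For each free star $S_j$ with $j\notin I$, let $S_j^-$ be $S_j$ with the paths $P_{ij}$ ($i\in I$) removed. Let $U$ be the union of all the $O_y$, all the $S_j^-$, and the paths $P_{ii^*}$ ($i\in I$). Then $U\cap\Theta^*=Y'$, and $Q=U\cup\Theta^*$ satisfies the conditions stated before \ref{join}, with pegs $q_i$.

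\step{2}{For each arm $L$, there are $c_2/3$ disjoint paths in $U$ from $Y_L$ to the pegs.}
Let $F$ be a set of fewer than $c_2/3$ vertices. It meets fewer than $2c_2/3$ of the sets $S_j^-$, and it misses more than $2c_2/3$ of the paths $O_y$ with $y\in Y_L$. We claim that one of these paths touches a set $S_j^-$ that misses $F$. This is clear if one of them touches $c_2$ free stars. Otherwise they all reach $\mathcal B$, at different vertices $b_j$, and the claim follows again.

Similarly, there exists $i\in I$ such that $S_{i^*}^-\cup P_{ii^*}$ misses $F$. This set is connected, meets $S_j^-$, and contains $q_i$. So $F$ does not separate $Y_L$ from the pegs in $U$, and Menger's theorem proves (2).

\medskip
Since $c_2/3=3h\mu\lambda$, we can apply \ref{flow} and \ref{menger} in $U$. They give pairwise anticomplete \emph{outer paths} to the pegs, $\lambda$ from each $Y_L$. Precede each outer path by the inner path that ends at its first vertex. Let $K_j$ be the union of $C_j$ and the $3\lambda$ resulting paths from its arms.

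The sets $K_1,\ldots,K_h$ are pairwise anticomplete. Indeed, the sets $\Theta_j$ are pairwise anticomplete, and so are the outer paths. The claws are anticomplete to $U$. Finally, a vertex of an inner path other than its last has all its neighbours in $\Theta^*$, so its only possible neighbour in $U$ is the last vertex of the same path.

By \ref{claw}, we can find in each $K_j$ an induced tree containing three pegs. Now \ref{join} gives an $H$-subdivision. This proves \ref{global}.~$\Box$

\section{Non-planar graphs}\label{s:hard}

It remains to prove the hardness results. As in~\cite{Bien,ABPT}, we force two paths to travel side by side, so that neither can take a short cut. The additional requirement is that every subcubic induced subgraph of the construction should be planar.

Consider a formula $\phi$ in which each clause has at most three literals, on different variables, and these are all positive or all negative. Suppose that its incidence graph is drawn without crossings, with the variables on a horizontal line, the positive clauses above the line, and the negative clauses below it. Satisfiability of such formulas is NP-complete~\cite{dBK}.

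\begin{theorem}\label{gadget}
From $\phi$ we can construct in polynomial time a graph $I_\phi$ of maximum degree at most six, with four vertices $n_0,s_0,n_1,s_1$ of degree two, such that:
\begin{itemize}
\item if $\phi$ is satisfiable, there are anticomplete induced paths from $n_0$ to $n_1$ and from $s_0$ to $s_1$;
\item if there are two anticomplete induced paths from $\{n_0,s_0\}$ to $\{n_1,s_1\}$, then $\phi$ is satisfiable;
\item every subcubic induced subgraph can be drawn without crossings in a rectangle, with $n_0,s_0,n_1,s_1$ (when present) at the top left, bottom left, top right and bottom right.
\end{itemize}
\end{theorem}

\begin{proof}
A \emph{unit} has ten vertices, placed as follows:
\begin{gather*}
x_1=(2,2),\quad x_2=(0,0),\quad x_3=(2,-2),\quad y_1=(6,2),\quad y_2=(6,0),\quad y_3=(6,-2),\\
a=(1,-1),\quad a'=(4,0),\quad b=(1,1),\quad b'=(3,1).
\end{gather*}
Its edges are those of the four paths $x_1y_1$, $x_2aa'y_2$, $x_2bb'y_2$, $x_3y_3$, together with
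$$x_1x_3,\quad x_1b,\quad x_1b',\quad x_3a,\quad x_3a',\quad a'b'.$$
A \emph{gated} unit has one more vertex $g=(4,2)$, its \emph{gate}, adjacent to $x_1,y_1,a'$. We call some edges \emph{bypasses}, and give each a \emph{pivot} adjacent to both its ends. They are $bb'$ with pivot $x_1$; $aa'$ with pivot $x_3$; $b'y_2$ with pivot $a'$; and, in a gated unit, $x_1y_1$ with pivot $g$. The other edges, drawn straight, do not cross.

For each variable, take a row of units, one for each occurrence in the order given by the drawing, followed by one spare unit. Reflect the units of negative occurrences in the horizontal axis. Join consecutive units of the row by three horizontal edges. Arrange the rows from left to right, and put a \emph{junction} before, between and after them. A junction has two vertices $n,s$. For the unit on either side, consider its three vertices $x_i$ or $y_i$ that face the junction. We join $n$ to the top one and $s$ to the bottom one, and join each of $n,s$ to the middle one by a path of length two. The first junction is $n_0,s_0$ and the last is $n_1,s_1$.

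For each clause, the unit of its rightmost occurrence has no gate, and the units of its other occurrences are gated. Spare units have no gate. Let $y_1w$ be the edge going right from $y_1$ in the rightmost unit of the clause. Replace it by edges $y_1c$ and $c'w$, where $c,c'$ are new and non-adjacent, and join the gates of the clause to $c$, to $c'$, and to each other. If there are two gates, the edge from the left gate to $c$ is a bypass, with the right gate as its pivot. This defines $I_\phi$, and its maximum degree is at most six. By the planarity of $\phi$, the edges that are not bypasses can be drawn without crossings in the rectangle.

\step{1}{The third statement holds.}
Let $K$ be a subcubic induced subgraph, and start with the drawing of its edges that are not bypasses. Draw each bypass of $K$ whose pivot is not in $K$ along the two missing edges through the pivot. Two bypasses have the same pivot only at a right gate, where the neighbours occur in the cyclic order $x_1,a',y_1,c,c'$, left gate; so these two need not cross. Now add the other bypasses one at a time. The pivot of such a bypass has degree at most three, so its edges to the two ends are consecutive around it, and the bypass can be drawn alongside them. This proves (1).

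\medskip
The \emph{near routing} of a unit consists of $x_1y_1$ and $x_2aa'y_2$, and the \emph{far routing} consists of $x_2bb'y_2$ and $x_3y_3$. Each is a pair of anticomplete induced paths. Say that a variable is true if the two lower positions are used in all its units, and false if the two upper positions are used. Then a literal is true exactly when its unit has the far routing.

Given a satisfying assignment, use these routings and connect them through the junctions. If the rightmost unit of a clause has the near routing, pass from $c$ to $c'$ through the gate of a true literal; the three neighbours of this gate in its unit are unused. This proves the first statement.

For the second, follow the two given paths from the left. Neither may use a vertex adjacent to the other path, or to a vertex of its own that it has already left; call such vertices \emph{blocked}. We show by induction that the paths pass each junction at $n$ and $s$, and cross each unit by one of the two routings.

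At a junction they cannot turn back. The only unblocked vertex on the left is the unused one of $y_1,y_3$ in the spare unit, and its other neighbour is blocked. So they enter the next unit at two of $x_1,x_2,x_3$. Whenever they enter a unit, they do not use both $x_1$ and $x_3$, which are adjacent, and they cannot move left.

Suppose that they enter at $x_1,x_2$. The neighbours of $x_1$ are blocked for the path at $x_2$, which must therefore continue $a,a',y_2$. This blocks every continuation from $x_1$ except $y_1$. If instead they enter at $x_2,x_3$, the first must continue $b,b',y_2$, and this blocks every continuation from $x_3$ except $y_3$. In both cases they then leave the unit to the right.

Suppose that one of them now reaches the vertex $c$ of a clause. It must go on to a gate $g$ in the unit of an earlier variable. That unit has the far routing, since otherwise $g$ is blocked. Its vertices $x_1$ and $a'$ are blocked, and so is the other gate. Its vertex $y_1$ is a dead end, because the right neighbour of $y_1$ belongs to a unit of the same variable and is blocked. So the path continues $g,c',w$.

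This completes the induction. The routings define an assignment, and each clause has a true literal: either its rightmost literal, or the one whose gate was used.
\end{proof}

\noindent{\bf Proof of the second statement of \ref{main}.\ \ }
The problem is in NP. Let $h=|V(H)|$. Draw $H$ with the least possible number $\gamma\ge1$ of crossings, and let $uv$ and $u'v'$ be edges that cross. Place $h+1$ copies of $I_\phi$ in a row, joining $n_1,s_1$ of each copy to $n_0,s_0$ of the next, respectively. Obtain $G$ from $H$ and this chain as follows. Delete the edges $uv,u'v'$; join $u,u'$ to $n_0,s_0$ of the first copy, respectively; and join $v,v'$ to $n_1,s_1$ of the last copy, respectively. The maximum degree of $G$ is at most six. If $\phi$ is satisfiable, then $G$ has an $H$-subdivision.

Suppose that $\phi$ is not satisfiable, and that $K$ is an $H$-subdivision of $G$. By \ref{gadget}, the part of $K$ in the chain can be drawn without crossings in a rectangle, with the edges to $u,u'$ (if present) leaving on the left, and those to $v,v'$ leaving on the right. Some copy of $I_\phi$ contains no vertex of degree three in $K$. Two disjoint paths of $K$ through the rectangle from left to right would be induced and anticomplete within this copy. So there are no two such paths. By Menger's theorem and planarity, some arc from the top of the rectangle to the bottom meets the drawing in at most one point.

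Reflect the part of the drawing on the left of this arc, so that the edges to $u$ and $u'$ change places. The edges now leave the rectangle in the cyclic order $u,u',v,v'$, which is their order around the crossing of $uv$ and $u'v'$. Replace that crossing by the rectangle. This gives a drawing of $K$ with at most $\gamma-1$ crossings, which is impossible since $K$ is a subdivision of $H$.~$\Box$

\bigskip
\noindent{\bf Proof of \ref{classes}.\ \ }
If $H$ is planar and subcubic, apply \ref{paths}. If $H$ is subcubic and not planar, then the graphs $I_\phi$ have no $H$-subdivision, and by \ref{gadget} the induced $2$ paths problem is NP-complete for them.

If $H$ is not subcubic, then no subcubic graph has an $H$-subdivision. It is NP-complete to decide whether a subcubic graph has an induced cycle through two given non-adjacent vertices of degree two~\cite{LLMT}. This is a connectivity question if they have a common neighbour, and otherwise it reduces, by deleting them, to two instances of the induced $2$ paths problem in a subcubic graph.~$\Box$

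\end{document}
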